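\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\qh}{\widehat{q}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\rt}{\widetilde{r}}
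\newcommand{\ft}{\widetilde{f}}
\newcommand{\eb}{\overline{\eta}}
\newcommand{\pphi}{{}^p\varphi}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\Loc}{{\rm Loc}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Gp}{\Gamma_{\!+}}
\newcommand{\Gf}{\Gamma_{\!f}}
\newcommand{\SpW}{{}^W{\rm Sp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]

\begin{document}
\title[Spectral pairs of Newton degenerate polynomials]
{Spectral pairs of Newton degenerate polynomials with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the corrected Steenbrink formula for spectral pairs from Newton non-degenerate polynomials to all polynomials with an isolated singularity. One has to add a local term for each connected component of the degeneracy locus, and one defect term for each compact face. The defect terms change the weights but not the spectrum. For general isolated degenerations, on faces of any dimension, we give the local terms in closed form. We also prove that the Jordan blocks of size $j$ prescribed by a convenient Newton polytope in $\R^n$ survive as soon as the faces of dimension at most $n-j$ are non-degenerate. For blocks of maximal size this is no condition.
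\end{abstract}
\maketitle

\section*{Introduction}

Let $f\in\C[x_1,\dots,x_n]$, $n\ges2$, vanish at $0$ and have an isolated critical point there. Its {\it spectral pairs} $(\al_i,w_i)$ record the mixed Hodge numbers of the monodromy eigenspaces of $H^{n-1}(F_f)$, where $F_f$ is the Milnor fiber, see \cite{St1} and Section~\ref{S1}. Put $\SpW_f=\sum_it^{\al_i}u^{w_i}$ and $\theta=tu^2$. The polynomial $\SpW_f$ is in a unique way a sum of {\it strings}
\[
J_{\al,j}=t^{\al}u^{n-j}(1+\theta+\dots+\theta^{j-1}),
\]
one for each Jordan block of size $j$ with eigenvalue $\ee(\al):=\exp(2\pi\sqrt{-1}\,\al)$.

We write $\si\les\Gf$ if $\si$ is a compact face of the Newton polytope $\Gp(f)$, the empty face being allowed. Let $C(\si)$ be its cone, $d(\si)=d_\si+1=\dim C(\si)$, and $c(\si)=n-d(\si)$. Let $k(\si)$ be the dimension of the smallest coordinate subspace containing $\si$, and $\ell_\si$ the linear function on $C(\si)$ equal to $1$ on $\si$. The toric variety $Y_\si=\Spec\C[C(\si)\cap\Z^n]$ has orbits $T_\tau$ ($\tau\les\si$) and intersection complex $\IC_\si$. The polynomials
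\[
G_{\si,\tau}(t)=\textstyle\sum_i{\rm rank}\bigl(\Hc^{2i-d(\si)}\IC_\si|_{T_\tau}\bigr)\,t^i
\]
depend only on the face lattice. Define $\qh_\si$, $\qt_\si$ and, by decreasing induction, $\rt_\si$ by
\begin{equation}\label{1}
\begin{gathered}
\qh_\si(t)=(1-t)^{d(\si)}\sum_{\nu\in C(\si)\cap\Z^n}t^{\ell_\si(\nu)},\qquad
\qt_\si=\sum_{\tau\les\si}(-1)^{d_\si-d_\tau}G_{\si,\tau}\,\qh_\tau,\\
\sum_{\tau\les\si\les\Gf}(-1)^{c(\si)}G_{\si,\tau}\,\rt_\si=(1-t)^{k(\tau)-d(\tau)}\qquad(\tau\les\Gf).
\end{gathered}
\end{equation}
If $f$ is {\it Newton non-degenerate}, then
\begin{equation}\label{2}
\SpW_f=\textstyle\sum_{\si\les\Gf}\rt_\si(\theta)\,\qt_\si(t)\,u^{d_\si}.
\end{equation}
This corrects a conjecture of Steenbrink \cite{St1}, which fails for non-simplicial faces \cite{Da}. For prime faces \eqref{2} is the main theorem of Jung, Kim, Saito and Yoon \cite{JKSY} (see Remark~\ref{R4.1}), who treat non-prime faces in their Section~6. For convenient $f$ a formula of this type, in terms of local $h$-polynomials, was given by Stapledon \cite{Sta} after work of Matsui and Takeuchi \cite{MT}. See also \cite{des}.

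In this paper we drop the non-degeneracy. Let $\pi:X\to\C^n$ be the toric modification given by the dual fan of $\Gp(f)$, so that $\pi^{-1}(0)$ is the union of the orbits $X_\si\cong(\C^*)^{d_\si}$ for $\emptyset\ne\si\les\Gf$. The face polynomial $f_\si$ defines a subscheme $Z_\si\subset X_\si$. The {\it degeneracy locus} is the closed set
\[
\Si=\textstyle\bigsqcup_\si{\rm Sing}\,Z_\si\subset\pi^{-1}(0).
\]
View $f_\si$ also as a function on $Y_\si$. The relative intersection cohomology ${\rm IH}^{d_\si}(Y_\si,f_\si^{-1}(1))$ has modified weights at least $d_\si-1$. We call the spectrum $b_\si(t)$ of its part of modified weight $d_\si-1$ the {\it defect} of $\si$. It vanishes if $\si$ is {\it regular}, that is, if the closure of $X_\si$ does not meet $\Si$. (The empty face is regular.)

\begin{ithm}\label{T1}
For any polynomial $f$ with an isolated singularity at $0$, we have
\begin{equation}\label{3}
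\SpW_f=\sum_{\si\les\Gf}\rt_\si(\theta)\Bigl(\qt_\si(t)-\frac{(1-u)(1-tu)}{u}\,b_\si(t)\Bigr)u^{d_\si}+\sum_K\Loc_K.
\end{equation}
Here $K$ runs over the connected components of $\Si$, and $\Loc_K$, defined in \eqref{4.4} below, depends only on the germ of $f\circ\pi$ along $K$ in the toric variety $X$.
\end{ithm}

For $\Si=\emptyset$ this is \eqref{2}. Setting $u=1$, we see that the spectrum differs from Steenbrink's expression by local terms only. This is false for the spectral pairs, so the defect cannot be omitted, see Example~\ref{E7.2}.

The local terms are in general Hodge-theoretic invariants, and we have no closed formula for them without further assumptions. We compute them in the following case. Let $p\in X_\tau$ be an isolated point of $\Si$. Let $M$ be the quotient of $\Z^n$ by the sublattice of vectors parallel to $\tau$. The image of $\tau$ is a point $m\in M$, and that of $\Gp(f)$ is $m+B$ with $B$ a pointed cone. Let $\de_\tau$ be the divisibility of $m$. Choosing a splitting of $\Z^n\to M$, write
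\[
f=z^mg(y)+h(z,y)\quad\text{with}\quad f_\tau=z^mg(y),\quad y\in X_\tau.
\]
Let $\Gamma_p$ be the sum of $B$ and the convex hull of the $z$-exponents of $h$. We say that $p$ is {\it general} if $\Gamma_p$ meets every edge of $m+B$, and $h(z,p)$ is non-degenerate with the same Newton polytope $\Gamma_p$. The first condition is automatic for the edges coming from compact faces. The second holds if the coefficients of $f$ outside $\tau$ are general. Nothing is assumed about the isolated singularity $(g,p)$.

For a compact face $\eta$ of $\Gamma_p$ (possibly empty), let $\eb$ be the smallest face of $\Gp(f)$ which contains $\tau$ and whose image contains $\eta$. For $a\in M_\Q$, define $\qh^{\,a}_\eta$, $\qt^{\,a}_\eta$ as in \eqref{1} with $\Z^n$ replaced by $a+M$, and define $E^a_\eta(t,u)$ inductively by
\begin{equation}\label{4}
\textstyle\sum_{\zeta\les\eta}G_{\eta,\zeta}(\theta)\,E^a_\zeta=(-u)^{d(\eta)}\,\qt^{\,a}_\eta(t).
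\end{equation}

\begin{ithm}\label{T2}
Let $p\in X_\tau$ be a general isolated point of $\Si$, and let $(\al_i,w_i)$ be the spectral pairs of $(g,p)$. For $\tau\les\si\les\Gf$ and $\ga\in[0,1)\cap\Q$, put
\begin{align*}
\Theta_p&=(-1)^{n-d_\tau}\sum_{i,\,\eta}t^{\al_i}u^{w_i}\,(1-\theta)^{k(\eb)-d_\tau-d(\eta)}\,E_\eta^{-\al_im},\\
V_{\si,\ga}&=(-1)^{d_\si-d_\tau}\sum_i\sum_{\eta\,:\,\eb\les\si}t^{\al_i}u^{w_i}\,G_{\si,\eb}(\theta)\,(1-\theta)^{d_{\eb}-d_\tau-d(\eta)}\,E_\eta^{-(\al_i+\ga/\de_\tau)m}.
\end{align*}
Then $V_{\si,\ga}$ is a sum of strings $t^\al u^{d_\si-j}(1+\dots+\theta^{j-1})$. If $\Sc_{\si,p}$ is the finite list of triples $(\al,j,\ga)$ so obtained, we have
\begin{equation}\label{5}
\Loc_p=\Theta_p+\sum_{\tau\les\si\les\Gf}\rt_\si(\theta)\,u^{d_\si}\sum_{(\al,j,\ga)\in\Sc_{\si,p}}t^\al\Bigl(\de_{\ga,0}\,u^{-j}-\sum_{\substack{0\les\xi\les j\\ \de_\tau\xi-\ga\in\Z}}t^\xi\Bigr).
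\end{equation}
If $\Si$ consists of such points, then $b_\si(t)\les\sum_p\sum_{(\al,1,0)\in\Sc_{\si,p}}t^\al$ coefficientwise.
\end{ithm}

For a face of maximal dimension this takes a simple form.

\begin{icor}\label{C1}
Assume $d_\tau=n-1$, and $f\circ\pi=z^mg(y)+z^{m'}c(z,y)$ near an isolated singular point $p$ of $Z_\tau$, with $m'>m$ and $c(0,p)\ne0$. Summing over the strings $(\al,j)$ of $(g,p)$, we have
\[
\Loc_p=\sum_{(\al,j)}\Bigl(\sum_{\substack{0\les\be<1\\ m\al+m'\be\in\Z}}J_{\al+\be,\;j+\de_{\be,0}}-\sum_{\substack{\al\les\xi\les\al+j\\ m\xi\in\Z}}J_{\xi,1}\Bigr).
\]
\end{icor}

Because of the signs, \eqref{3} does not show which terms of \eqref{2} are really present in $\SpW_f$. Our last theorem addresses this. We assume here that $f$ is convenient, which can be arranged by adding high powers of the $x_i$. Each summand of \eqref{2} is then a sum of strings.

\begin{ithm}\label{T3}
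Assume $f$ is convenient. Let $\Sc_j$ be the set of regular faces $\si$ such that $b_\rho=0$ for all $\si<\rho\les\Gf$ with $d_\rho<n-j$. Then the multiplicity of any $J_{\al,j}$ in $\SpW_f$ is at least its multiplicity in $\sum_{\si\in\Sc_j}\rt_\si(\theta)\,\qt_\si(t)\,u^{d_\si}$.
\end{ithm}

\begin{icor}\label{C2}
Assume $f$ is convenient, and non-degenerate on the faces of dimension at most $n-j$. For every eigenvalue, its monodromy has at least as many Jordan blocks of size $j$ as that of a non-degenerate polynomial with the same Newton polytope. In particular, with no non-degeneracy assumption, the number of blocks of size $n$ with eigenvalue $\la\ne1$ is at least the number of vertices $v\in\Z_{>0}^n$ of $\Gp(f)$ with $\la^{\gcd(v)}=1$.
\end{icor}

This is an analogue for Jordan blocks of Kouchnirenko's inequality between the Milnor and Newton numbers \cite{Ko}. The condition on the $b_\rho$ in Theorem~\ref{T3} cannot be removed, see Example~\ref{E7.1}.

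The closest earlier result on degenerate faces is Oka's formula \cite{Ok} for the monodromy zeta function, which allows isolated degenerations on faces of maximal dimension. When there is only one such face, Corollary~\ref{C1} concerns L\^e--Yomdin singularities. It is then close to the Yomdin--Steenbrink formula \cite{St2}, \cite{ste}, whose version with weights is in \cite{KL}, and to Artal Bartolo's determination of the Jordan form for superisolated surfaces \cite{Ar}, where the defect appears through the Alexander polynomial.

The proof of Theorem~\ref{T1} starts from the toric stratification, as in \cite{des} and \cite{JKSY}. The purity used for non-degenerate faces is no longer available. We replace it by an identity of Hilbert series (Section~\ref{S2}) and an estimate of weights (Section~\ref{S3}). The calculation for Theorem~\ref{T2} follows the method of \cite{GLM}. For Theorem~\ref{T3} we degenerate $\C^n$ to the union of the $Y_\si$.

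\tableofcontents
\numberwithin{equation}{section}

\section{Spectral pairs}\label{S1}

We use mixed Hodge modules \cite{mhp}, \cite{mhm}, together with their complex eigenspaces under finite abelian groups. All direct images are derived. The functors $\psi$, $\varphi$ are unshifted, and $\pphi=\varphi[-1]$ preserves mixed Hodge modules. As in \cite{des}, $T=T_s\exp N$ is the monodromy of local systems, that is, the inverse of the Milnor monodromy.

For a mixed Hodge structure $H$ with an automorphism $T_s$ of finite order, set
\[
\chi(H)=\textstyle\sum_{\al,w}\dim\Gr_F^{\lfloor\al\rfloor}\Gr^W_{w+\de_{\ee(\al),1}}H_{\ee(\al)}\;t^\al u^w.
\]
We call $w$ the {\it modified weight}, and $\chi(H)|_{u=1}$ the spectrum of $H$. For complexes we take alternating sums, and $\chi_c(S,\M)$ means $\chi(H_c^\bullet(S,\M))$. Thus $\chi(\Q)=u^{-1}$, the twist $(-1)$ multiplies $\chi$ by $\theta$, and $\SpW_f=(-1)^{n-1}\chi(\widetilde H^\bullet(F_f))$.

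Let $h$ be a function on $S$ which is homogeneous of positive weight for some $\C^*$-action, and let $\M$ be equivariant. We put
\begin{equation}\label{1.1}
E(S,h,\M)=u\bigl(\chi_c(h^{-1}(0),\M)-\chi_c(h^{-1}(1),\M)\bigr),
\end{equation}
where $T_s$ is trivial on the first term, and is the monodromy of $h_!\M$ on the second. The next lemma is standard.

\begin{lem}\label{L1.1}
Assume that $S$ is affine and that the action contracts it to a point, with inclusion $i_0$. Then, compatibly with the mixed Hodge structures and with $T_s$,
\[
H^ji_0^*\psi_h\M=H^j(h^{-1}(1),\M),\qquad H^ji_0^*\,\pphi_h\M=H^j(S,h^{-1}(1);\M),
\]
and $u\chi(i_0^!\,\pphi_h\M)=E(S,h,\M)$. If $\M$ is pure of weight $k$, the modified weights of $H^ji_0^*\,\pphi_h\M$ are $\ges k-1+j$, and those of $H^ji_0^!\,\pphi_h\M$ are $\les k-1+j$.
\end{lem}

\begin{proof}
Let $z$ be the coordinate of $\C$ and $e$ the weight of $h$. The action of $\R_{>0}$ identifies the local Milnor fibration with the global one. So the canonical morphism $\psi_zh_*\M\to i_0^*\psi_h\M$ is an isomorphism, and similarly for $\varphi$. Dually $i_0^!\varphi_h\M=\varphi_zh_!\M$. After the base change $z=s^e$ the action trivializes $(h,\M)$ over $\C^*$. Hence the monodromy is finite, and the limit mixed Hodge structure is that of the fiber at $1$. This gives the equalities.

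The module $H^jh_*\M$ has weights $\ges k+j$. A pure subquotient of weight $k'$ is the sum of a module supported at $0$ and the intermediate extension of a variation with finite monodromy. In both cases $\pphi_z$ has modified weight $k'-1$. The same argument applies to $h_!\M$.
\end{proof}

\section{Hilbert series and vanishing cycles}\label{S2}

Give the coordinates $x_i$ of $\C^l$ degrees $a_i\in\Q_{>0}$, and let $\xi=\sum a_ix_i\partial_i$. Let $(D,F)$ be the global sections of the filtered {\it right} $\mathcal D$-module underlying a mixed Hodge module $\M$ on $\C^l$. We call $\M$ {\it graded} if $D=\bigoplus_{j\in\Q}D_j$, with $\xi+j$ locally nilpotent on $D_j$, and all $F_pD$ are graded subspaces.

Equivariant modules are graded, and so are subquotients of graded modules. The $V$-filtration along a homogeneous function is graded by its uniqueness. Hence $\psi$, $\varphi$ and $j_!j^*$ along such a function preserve gradedness. By a \v Cech complex, so does $j_!j^*$ for the complement of the origin.

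For a graded filtered module put
\[
H_D(t,y)=\textstyle\prod_i(1-yt^{-a_i})\cdot\sum_{p,j}\dim(\Gr^F_pD)_j\,t^jy^p.
\]
Since $\Gr^FD$ is finitely generated over $\C[x,\partial]$, this is a Laurent polynomial in $y$ whose coefficients are rational functions of a root of $t$. The coefficient of $y^p$ is the graded Euler characteristic of $\Gr^F_p{\rm DR}(D)$. Set $P(\M)=H_D(t^{-1},t^{-1})$.

The invariant $P$ is additive by strictness, and the twist $(-1)$ multiplies it by $t$. It can be computed before an equivariant proper direct image, since $\Gr^F{\rm DR}$ commutes with the latter. For a mixed Hodge structure at the origin, $P=\sum_p\dim\Gr_F^p\,t^p$.

\begin{thm}\label{T2.1}
If $\M$ is graded and $h$ is homogeneous of degree $1$, then
\[
P(\M)=\textstyle\sum_{0\les\be<1}t^\be\,P(\pphi_{h,\ee(\be)}\M).
\]
\end{thm}

\begin{proof}
Let $D_h=\bigoplus_{i\ges0}D\partial_z^i$ be the direct image by the graph embedding, with $F_pD_h=\bigoplus_iF_{p-i}D\,\partial_z^i$ and $\deg z=1$. Let $V$ be the increasing filtration for which $z\partial_z-\al$ is nilpotent on $\Gr^V_\al$. Write $H_\al$ for the series of $(\Gr^V_\al D_h,F)$ with the grading induced from $D_h$.

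By \cite[3.2.1]{mhp} we have $(F_pV_\al)z=F_pV_{\al-1}$ for $\al<0$, and $(F_p\Gr^V_\al)\partial_z=F_{p+1}\Gr^V_{\al+1}$ for $\al>-1$. The first equality shows that $V$ is finite on each graded piece of $F_pD_h$, because the degrees in $F_pD_h$ are bounded below. We also get $H_{\al-1}=tH_\al$ for $\al<0$, and $H_{\al+1}=(y/t)H_\al$ for $\al>-1$. Summing over all $\al$ gives
\[
\frac{H_D}{1-y/t}=\frac1{1-y/t}\sum_{-1<\al\les0}H_\al+\frac1{1-t}\sum_{-2<\al\les-1}H_\al.
\]
Multiplying by $1-y/t$ and putting $y=t$, we obtain $H_D(t,t)=\sum_{-1<\al\les0}H_\al(t,t)$.

The field $\xi+z\partial_z$ is tangent to the graph. So $\xi+j+\al$ is locally nilpotent on the part of $\Gr^V_\al$ of induced degree $j$. The module $\pphi_{h,\ee(\al)}\M$ is $\Gr^V_\al$, with the filtration $F_{\bullet-1}$ if $-1<\al<0$, and $F_\bullet$ if $\al=0$. Therefore $H_\al(t^{-1},t^{-1})=t^\be P(\pphi_{h,\ee(\be)}\M)$, where $\be$ is the fractional part of $\al$.
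\end{proof}

For cones over projective hypersurfaces with isolated singularities, compare the formulas for the spectrum in \cite{St2} and \cite{JSY}.

Now let $M$ be any lattice, and $\eta$ a lattice polytope whose affine span does not contain $0$. We embed $Y_\eta$ in an affine space by monomials, graded by $\ell_\eta$. For $a\in M_\Q$, let $L_a$ be the rank one local system on $T_\eta$ having the monodromy of $z^{a'}$, where $a'\in(a+M)\cap\R C(\eta)$. Put $L_a=0$ if there is no such $a'$. Let $j_\eta$ be the inclusion of $T_\eta$, and $\IC^a_\eta=(j_\eta)_{!*}L_a[d(\eta)]$.

The cohomology sheaves of $\IC_\eta[-d(\eta)]$ are constant on each orbit. They vanish in odd degrees and have type $(i,i)$ in degree $2i$, see \cite{ict}. Applying this to a finer lattice and taking eigenspaces of the covering group, we get
\begin{equation}\label{2.1}
[\IC^a_\eta]=\textstyle\sum_{\zeta\les\eta}(-1)^{d_\eta-d_\zeta}\,G_{\eta,\zeta}\bigl([\Q(-1)]\bigr)\,\bigl[(j_\zeta)_!L_a[d(\zeta)]\bigr].
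\end{equation}

On a toric resolution, $(j_\zeta)_!\Q$ is computed by the logarithmic forms vanishing on the boundary. These are sums of copies of the dualizing sheaf, which has no higher direct images. Passing again to eigenspaces, the $p$-forms for $L_a$ are $\binom{d(\zeta)}p$ copies of the span of the $z^\nu$ with $\nu\in-a+M$ in the interior of $C(\zeta)$. The reciprocity law for rational cones and \eqref{2.1} then give
\begin{equation}\label{2.2}
P\bigl((j_\zeta)_!L_a[d(\zeta)]\bigr)=\qh^{\,a}_\zeta,\qquad P(\IC^a_\eta)=\qt^{\,a}_\eta.
\end{equation}
For $h$ with Newton polytope $\eta$, Lemma~\ref{L1.1} and \eqref{2.1} also give
\begin{equation}\label{2.3}
u\chi(i_0^!\,\pphi_h\IC^a_\eta)=(-1)^{d(\eta)}\textstyle\sum_{\zeta\les\eta}G_{\eta,\zeta}(\theta)\,E(T_\zeta,h_\zeta,L_a).
\end{equation}
We recover a form of the equivariant Danilov--Khovanskii formula of \cite{Sta}.

\begin{cor}\label{C2.1}
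If $h$ is non-degenerate on all faces of $\eta$, then $\chi(\pphi_h\IC^a_\eta)=\qt^{\,a}_\eta\,u^{d_\eta}$ and $E(T_\eta,h,L_a)=E^a_\eta$.
\end{cor}

\begin{proof}
Outside $0$ the hypersurface $h=0$ is transversal to the orbits. So $\pphi_h\IC^a_\eta$ is supported at $0$, and has modified weight $d_\eta$ by Lemma~\ref{L1.1}. Its spectrum is given by Theorem~\ref{T2.1} and \eqref{2.2}. The second assertion follows by induction from \eqref{2.3} and \eqref{4}.
\end{proof}

\section{The defect of a face}\label{S3}

Fix $\si\les\Gf$, and set $\Phi_\si=\pphi_{f_\si}\IC_\si$. The quotient $(Y_\si\setminus\{0\})/\C^*$ is the closure of $X_\si$. For a connected component $K$ of $\Si$, let $j_K:K_\si\hookrightarrow Y_\si$ be the inclusion of the inverse image of $K$ in $Y_\si\setminus\{0\}$. Outside $0$, the module $\Phi_\si$ is supported on $\bigsqcup_KK_\si$. Put $\La^j_{\si,K}=H^j(K_\si,\Phi_\si)$, and
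\begin{equation}\label{3.1}
\begin{aligned}
\ep_{\si,K}&=\textstyle\sum_{0\les\be<1}t^\be P\bigl((j_K)_!j_K^*\Phi_{\si,\ee(\be)}\bigr),\\
\kappa_{\si,K}&=\textstyle\sum_{j\les-2}(-1)^j\chi(\La^j_{\si,K})+\bigl(\chi(\La^0_{\si,K})-\chi(\La^{-1}_{\si,K})\bigr)_{>d_\si},\\
\la_{\si,K}&=\kappa_{\si,K}-\chi(\La^\bullet_{\si,K})-\bigl(\ep_{\si,K}+\kappa_{\si,K}|_{u=1}\bigr)u^{d_\si}.
\end{aligned}
\end{equation}
Here $(\ )_{>d}$ keeps the terms of degree $>d$ in $u$. All of these are determined by $\Phi_\si|_{K_\si}$, hence by the germ of $f\circ\pi$ along $K$.

\begin{thm}\label{T3.1}
We have
\[
\chi(i_0^!\Phi_\si)=\qt_\si u^{d_\si}-(1-u)(1-tu)\,b_\si u^{d_\si-1}+\textstyle\sum_K\la_{\si,K}.
\]
\end{thm}

\begin{proof}
Write $d=d_\si$, $H^j_*=H^ji_0^*\Phi_\si$, $H^j_!=H^ji_0^!\Phi_\si$, and let $\La^j$, $\ep$, $\kappa$ be the sums over $K$. Theorem~\ref{T2.1}, \eqref{2.2} and the additivity of $P$ give
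\begin{equation}\label{3.2}
\chi(H_*^\bullet)|_{u=1}=\qt_\si-\ep.
\end{equation}

By perversity $H^j_*=0=H_!^{-j}$ for $j>0$. Hence $H^j_*=\La^j$ for $j\les-2$, and there is an exact sequence
\begin{equation}\label{3.3}
0\to H^{-1}_*\to\La^{-1}\to H^0_!\to H^0_*\to\La^0\to H^1_!\to0.
\end{equation}
By Lemma~\ref{L1.1}, the modified weights of $H^j_*$ are $\ges d+j$, and those of $H^j_!$ are $\les d+j$. The same lemma shows that the part $A$ of $H_*^{-1}$ of modified weight $d-1$ has spectrum $b_\si$.

The dual of $\Phi_{\si,\ne1}$ is $\Phi_{\si,\ne1}(d)$, and that of $\Phi_{\si,1}$ is $\Phi_{\si,1}(d+1)$. Using a $T_s$-invariant polarization of $A$, we see that the part of $H^1_!$ of modified weight $d+1$ is isomorphic to $A(-1)$. Reading \eqref{3.3} in the modified weights other than $d$, we get
\[
\chi(H^\bullet_*)=\kappa-(1+\theta)\,b_\si u^{d-1}+c(t)\,u^d
\]
for some $c(t)$. By \eqref{3.2} we have $c=\qt_\si-\ep-\kappa|_{u=1}+(1+t)b_\si$. The assertion follows, since $1+\theta-(1+t)u=(1-u)(1-tu)$ and $\chi(H_!^\bullet)=\chi(H_*^\bullet)-\chi(\La^\bullet)$.
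\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

Put $\psi=\psi_{f\circ\pi}\Q_X$. The morphism $\pi$ is proper, and is an isomorphism over $\{f\ne0\}$. So $H^\bullet(F_f)=H^\bullet(\pi^{-1}(0),\psi)$.

Let $\emptyset\ne\tau\les\Gf$, with $M$, $m$, $B$ as in the introduction. The orbit $X_\tau$ has the neighborhood $U\times X_\tau$, where $U=\Spec\C[B\cap M]$. On it $f\circ\pi=z^mf'(z,y)$, and $f'(0,y)=g(y)$ defines $Z_\tau$. The cone $B+\R m$ is the image of $\R^n_{\ges0}+\R C(\tau)$, so that
\[
U^*:=\{z^m\ne0\}\cong(\C^*)^{k(\tau)-d_\tau}\times\C^{n-k(\tau)}.
\]

Near $y\in X_\tau\setminus Z_\tau$, a $\de_\tau$-th root of $f'$ can be absorbed in $z$ by the torus action. By Lemma~\ref{L1.1} the stalk $\psi_y$ is then the cohomology of $\{z\in U^*\mid z^mg(y)=1\}$. As $y$ varies, these varieties form the product of $(\C^*)^{k(\tau)-d(\tau)}\times\C^{n-k(\tau)}$ with the covering $T_\tau\cap f_\tau^{-1}(1)$ of $X_\tau\setminus Z_\tau$. The monodromy is that of $f_\tau$. Thus
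\begin{equation}\label{4.1}
\chi_c(X_\tau\setminus Z_\tau,\psi)=(1-\theta)^{k(\tau)-d(\tau)}\chi_c\bigl(T_\tau\cap f_\tau^{-1}(1)\bigr).
\end{equation}

The morphism $(z,f'):U\times X_\tau\to U\times\C$ is smooth along $Z_\tau\setminus\Si$, and sends this set to the origin. So $\psi$ is constant there, with stalk the cohomology of $\{z^mw=1\}\cong U^*$ and with trivial monodromy. Thus
\begin{equation}\label{4.2}
\chi_c(Z_\tau\setminus\Si,\psi)=(1-\theta)^{k(\tau)-d_\tau}\chi_c(Z_\tau\setminus\Si).
\end{equation}

The failure of \eqref{4.2} on a component $K$ of $\Si$ is measured by
\begin{equation}\label{4.3}
\Theta_K=(-1)^{n-1}\Bigl(\chi_c(K,\psi)-\textstyle\sum_{\tau\ne\emptyset}(1-\theta)^{k(\tau)-d_\tau}\chi_c(K\cap X_\tau)\Bigr).
\end{equation}
We define
\begin{equation}\label{4.4}
\Loc_K=\Theta_K+\textstyle\sum_{\si\les\Gf}\rt_\si(\theta)\,\la_{\si,K}.
\end{equation}

We have $\chi_c(T_\tau\cap f_\tau^{-1}(0))=(\theta-1)\chi_c(Z_\tau)$. Adding up \eqref{4.1}--\eqref{4.3}, we therefore get
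\[
\SpW_f=(-1)^nu^{-1}\textstyle\sum_{\tau\les\Gf}(1-\theta)^{k(\tau)-d(\tau)}E(T_\tau,f_\tau,\Q)+\sum_K\Theta_K,
\]
where the term $\tau=\emptyset$ accounts for the passage to reduced cohomology. By \eqref{1} and \eqref{2.3}, the first term on the right equals $\sum_\si\rt_\si(\theta)\chi(i_0^!\Phi_\si)$. Theorem~\ref{T1} now follows from Theorem~\ref{T3.1}.\qed

\begin{rem}\label{R4.1}
Assume the compact faces are prime. Then $G_{\si,\tau}=1$ for $\tau\ne\emptyset$, and $G_{\si,\emptyset}=1+\rho_\si$ in the notation of \cite[Theorem~1]{JKSY}. M\"obius inversion in \eqref{1} gives $\qt_\si=q_\si-(-1)^{d_\si}\rho_\si$, $\rt_\si=r_\si$ for $\si\ne\emptyset$, and $\rt_\emptyset=r_\emptyset+\sum_\si(-1)^{d_\si}r_\si\rho_\si$. So that theorem is the case of Theorem~\ref{T1} with prime faces and $\Si=\emptyset$.
\end{rem}

\section{Isolated degenerations}\label{S5}

Let $p\in X_\tau$ be an isolated point of $\Si$, and $\tau\les\si\les\Gf$. For $K=\{p\}$, the set $K_\si$ is an orbit $O\cong\C^*$, with coordinate $v=z^{m/\de_\tau}$ of degree $1/\de_\tau$. We have $\Phi_\si|_O=\VV[1]$ with $\VV$ a variation of mixed Hodge structure. Its modified weight filtration is the monodromy filtration of $N$ centered at $d_\si-1$.

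Near $O$, the function $f_\si$ is $v^{\de_\tau}$ times a $\C^*$-invariant function. So the monodromy of $\VV$ along $O$ is quasi-unipotent, with unipotent part $\exp(-\de_\tau N)$. In particular $\Gr^W\VV$ has finite monodromy, and hence a locally constant Hodge filtration. Let $\VV_\ga$ be the generalized eigenspace of this monodromy for $\ee(\ga)$. Then $\chi(\VV_\ga)$, taken at any stalk, is a sum of strings.

\begin{prop}\label{P5.1}
For any isolated point $p$ of $\Si$, \eqref{5} holds with $\Theta_p$ defined by \eqref{4.3} and with $V_{\si,\ga}=\chi(\VV_\ga)$. The bound for $b_\si$ in Theorem~\ref{T2} holds whenever $\Si$ is finite.
\end{prop}

\begin{proof}
The only groups $\La^j_{\si,p}$ are $\La^{-1}_{\si,p}$ and $\La^0_{\si,p}$. They have the Hodge numbers of ${\rm Ker}\,N$ and $({\rm Coker}\,N)(-1)$ on $\VV_0$. A string $(\al,j)$ of $\VV_0$ contributes $t^\al u^{d_\si-j}$ to the first, and $t^{\al+j}u^{d_\si+j}$ to the second. Hence $\kappa_{\si,p}=\chi(\La^0_{\si,p})$. By the one-dimensional case of \eqref{2.2},
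\[
\ep_{\si,p}=\frac{1-t}{1-t^{1/\de_\tau}}\sum_\ga t^{\ga/\de_\tau}\chi(\VV_\ga)|_{u=1}.
\]
A triple $(\al,j,\ga)$ contributes here the $t^{\al+\xi}$ with $0\les\xi<j$ and $\de_\tau\xi-\ga\in\Z$. Inserting this in \eqref{3.1} and \eqref{4.4} gives \eqref{5}. The bound follows from the injection $H^{-1}_*\to\La^{-1}$ in \eqref{3.3}.
\end{proof}

From now on $p$ is general. We compute $\Theta_p$ and $\chi(\VV_\ga)$ by one lemma. Let $B'$ be a face of $B$ of dimension $r$, and consider a toric variety $U'$ of one of two kinds:
\begin{enumerate}
\item[(a)] $m\in B'$, and $U'=\Spec\C[B'\cap M]$;
\item[(b)] $B'$ corresponds to a compact face $\rho\ges\tau$, and $U'=\Spec\C[(B'+\R m)\cap M]$.
\end{enumerate}
The closed orbit $O'$ of $U'$ is a point in case (a), and is $O$ in case (b). Let $j:T'\hookrightarrow U'$ be the open orbit. Put $f''=z^mg+h'$, where $h'$ is the part of $h$ with exponents in $m+B'$. For $a\in\Q m$ set
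\[
I(f'')=\chi_c\bigl(O'\times\{p\},\psi_{f''}(j_*L_a\boxtimes\Q)\bigr).
\]
Let $I_0$ be the same invariant for the function $z^mw$ on $U'\times\C$, at $w=0$.

\begin{lem}\label{L5.1}
With $\eta$ running over the compact faces of $\Gamma_p$ contained in $m+B'$, including $\emptyset$, we have
\[
I(f'')-I_0=(-1)^{d_\tau-1}(\theta-1)^{\dim O'}\textstyle\sum_{i,\eta}t^{\al_i}u^{w_i}(1-\theta)^{r-d(\eta)}E_\eta^{a-\al_im}.
\]
\end{lem}

\begin{proof}
We use the normal crossing formula of \cite{DL} in the following form. Let $j'$ be the inclusion of the complement of a simple normal crossing divisor, and $L$ a local system with finite monodromy on it. Let $S$ be a stratum of codimension $c$. Let $\phi$ be a function which near $S$ is a nonconstant monomial times a function whose zero scheme on $S$ is a smooth divisor, possibly empty. Let $\phi_S$ be the leading term of $\phi$ on the normal $(\C^*)^c$-bundle $N_S$. Then
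\begin{equation}\label{5.1}
u\chi_c(S,\psi_\phi j'_*L)=(-1)^cE(N_S,\phi_S,L).
\end{equation}
Indeed, as in \eqref{4.1} and \eqref{4.2}, the stalks are the cohomologies of the fibers of $\phi_S^{-1}(1)\to S$ or of $\phi_S^{-1}(0)\to S$. These are unions of tori of dimension $c-1$ or $c$, and on a torus $\chi=(-1)^{\dim}\chi_c$.

Take an embedded resolution of $g^{-1}(0)$ near $p$, in which the fiber over $p$ is a union of strata $S$. The product of $U'$ with this resolution is toroidal. The cone of the stratum $O'\times S$ is $B'^\vee\times\R_{\ges0}^{c_S}$, with $c_S={\rm codim}\,S$.

Assume $r>0$. The interior of this cone is divided according to the face $\eta\ne\emptyset$ selected by the first component, and according to whether the order of $z^mg$ is smaller than, larger than, or equal to that of $h'$. For each $\eta$ the three pieces are nonempty relatively open cones. The first two have dimension $r-d_\eta+c_S$, and the third has dimension one less.

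Choose a regular subdivision of the cone complex compatible with these pieces, on which the order of $f''$ is linear. A cone whose interior lies in one of the three pieces gives a stratum with normal torus bundle $T'\times N_S$. The leading term of $f''$ on it is respectively
\[
z^mg_S,\qquad h_\eta,\qquad z^mg_S+h_\eta,\qquad\text{where }\ h_\eta:=h_\eta(z,p).
\]
The zero schemes are smooth, since $p$ is general and $g_S:N_S\to\C^*$ is a submersion. The sum of $(-1)^{\dim}$ over the cones in a piece equals $(-1)^{\dim}$ of the piece.

Let $j_g$ be the inclusion of $\{g\ne0\}$. If $\Q$ is replaced by $(j_g)_*\Q$ in the definition of $I(f'')$, then by \eqref{5.1} the number $uI(f'')$ becomes
\begin{equation}\label{5.2}
\textstyle\sum_S\sum_{\eta\ne\emptyset}(-1)^{r-d_\eta+c_S}\bigl(E(z^mg_S)+E(h_\eta)-E(z^mg_S+h_\eta)\bigr),
\end{equation}
where all $E$ are taken on $T'\times N_S$ with coefficients $L_a$. The middle terms add up to $c_1c_2$, where
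\[
c_1=\textstyle\sum_{\eta\ne\emptyset}(-1)^{r-d_\eta}E(T',h_\eta,L_a),\qquad c_2=u\chi\bigl(((j_g)_*\Q)_p\bigr).
\]

The difference $[\Q]-[(j_g)_*\Q]$ is supported on $g=0$, where $f''=h'$. On a toric resolution of $U'$ adapted to $\Gamma_p$, the function $h'$ is locally a monomial in coordinates relative to $X_\tau$. So its nearby cycles commute with the restriction to $y=p$, and this difference contributes $c_1(1-c_2)$. Since $\sum_{\eta\ne\emptyset}(-1)^{d_\eta}=1$, we obtain, with $h_\emptyset=0$,
\begin{equation}\label{5.3}
uI(f'')=c_1+\textstyle\sum_\eta(-1)^{r-d_\eta}\sum_S(-1)^{c_S-1}E(z^mg_S+h_\eta).
\end{equation}
For $r=0$ this follows directly from \eqref{5.1}, with $c_1=0$.

By \eqref{5.1} for $g$, we have on $\C^*$, with coordinate $w$,
\[
\textstyle\sum_S(-1)^{c_S-1}[(g_S)_!\Q]=[\Q]+(-1)^{d_\tau-1}\sum_{0\les\be<1}\bigl[\widetilde H^{d_\tau-1}(F_g)_{\ee(\be)}\otimes L_\be\bigr].
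\]
We push each term of \eqref{5.3} forward to $T'\times\C^*$. The summand $[\Q]$ and $c_1$ together give \eqref{5.3} for the function $z^mw+h'(z,p)$. This is $uI_0$, by a change of the coordinate $w$.

In the other summands put $w'=z^mw$. The function becomes $h_\eta+w'$, and the local system becomes $L_{a-\be m}\boxtimes L_\be$. The polynomials $G$ and $\qh$ are multiplicative for products of cones. So Corollary~\ref{C2.1}, applied to the pyramid over $\eta$, gives
\[
E(T'\times\C^*,h_\eta+w',L_{a-\be m}\boxtimes L_\be)=-t^\be u^{1-\de_{\be,0}}(\theta-1)^{\dim T'-d(\eta)}E_\eta^{a-\be m}.
\]
A spectral pair $(\al_i,w_i)$ with $\al_i\equiv\be$ mod $\Z$ multiplies this by $t^{\lfloor\al_i\rfloor}u^{w_i+\de_{\be,0}}$. As $\dim T'=r+\dim O'$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The orbits of $U^*$ correspond to the coordinate subspaces $\R^I$ containing $\tau$. Their closures are the varieties of kind (a), with $r=|I|-d_\tau$. On $U^*$ we have $[\Q]=\sum_I[(j_I)_*\Q(|I|-n)]$, where the $j_I$ are the inclusions of the orbits. Apply Lemma~\ref{L5.1} with $a=0$. The terms $I_0$ add up to the term subtracted in \eqref{4.3}. The formula for $\Theta_p$ follows, since
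\[
\textstyle\sum_{\R^I\supset\eb}\theta^{\,n-|I|}(1-\theta)^{|I|}=(1-\theta)^{k(\eb)}.
\]

Near $T_\tau$ write $[\IC_\si[-d(\si)]]=\sum_{\tau\les\rho\les\si}c_\rho\,[(j_\rho)_*\Q]$, with $c_\rho$ polynomials in $[\Q(-1)]$. Comparing restrictions to the orbits, we have
\[
\textstyle\sum_{\rho'\les\rho\les\si}c_\rho(\theta)(1-\theta)^{d_\rho-d_{\rho'}}=G_{\si,\rho'}(\theta).
\]
Apply Lemma~\ref{L5.1} in case (b), with $r=d_\rho-d_\tau$ and $a=-(\ga/\de_\tau)m$. Then $L_a$ is the pull-back by $v$ of the local system with monodromy $\ee(-\ga)$. Since $z^m$ is now a unit, $z^mw$ has no vanishing cycles. So the differences $I(f'')-I_0$, with coefficients $c_\rho(\theta)$, add up to
\[
\chi_c\bigl(O,\varphi_{f_\si}\IC_\si[-d(\si)]\otimes L_a\bigr)=(-1)^{d_\si-1}(\theta-1)\,\chi(\VV_\ga).
\]
This shows that $\chi(\VV_\ga)$ is the polynomial $V_{\si,\ga}$ of the statement. We conclude by Proposition~\ref{P5.1}.
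\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Here $M=\Z$, $\de_\tau=m$, $\rt_\tau=1$, and $\eta$ is $\emptyset$ or $\{m'\}$. For $a=-\al m$, the number $E^a_\emptyset$ is $1$ if $m\al\in\Z$, and $0$ otherwise. Moreover $E^a_{\{m'\}}=-E^a_\emptyset-u\sum_\be t^\be$, summed over $0<\be<1$ with $m\al+m'\be\in\Z$.

So a string $(\al,j)$ of $g$ contributes to $\Theta_p$ its product with $\theta E^a_\emptyset+u\sum_\be t^\be$, and gives one triple $(\al,j,\ga)$ with $\ga\equiv-m\al$. If $\ga=0$, its product with $\theta$ and the term $t^\al u^{n-1-j}$ of \eqref{5} add up to $J_{\al,j+1}$.
\end{proof}

\section{Persistence of Jordan blocks}\label{S6}

Assume $f$ is convenient. The $\ell_\si$ define a concave function $\ell$ on $\R^n_{\ges0}$. Choose an integer $e>0$ with $e\ell(\N^n)\subset\Z$, and consider the toric variety
\[
\X=\Spec\textstyle\bigoplus_{\nu\in\N^n,\ k\ges-e\ell(\nu)}\C\,x^\nu s^k.
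\]
We have $\{s\ne0\}=\C^n\times\C^*$, and $\X_0:=\{s=0\}=\bigcup_\si Y_\si$. Let $\C^*$ act with weight $0$ on the $x_i$ and weight $-1$ on $s$. The function $\ft=s^{-e}f$ has weight $e$, and restricts to $f_\si$ on $Y_\si$. Put $\Psi=\psi_s\Q_\X[n]$. This is a mixed Hodge module, whose weight filtration is the monodromy filtration centered at $n$.

The next proposition is a form of the familiar interpretation of local $h$-polynomials as multiplicities of toric intersection complexes, compare \cite{Stan}.

\begin{prop}\label{P6.1}
The monodromy of $\Psi$ is unipotent, so that $\Psi=\psi_{s^e,1}\Q_\X[n]$ is $\mu_e$-equivariant. Write $\rt_\si=\sum_i\rt_{\si,i}t^i$. There are $\mu_e$-equivariant isomorphisms
\[
\Gr^W_k\Psi\cong\textstyle\bigoplus_{d(\si)+2i=k}\IC_\si(-i)^{\oplus\rt_{\si,i}}.
\]
\end{prop}

\begin{proof}
The affine open set with closed orbit $T_\tau$ is a product of $T_\tau$ with a toric variety on which $s$ is a monomial. Over $s\ne0$ it is the trivial family with fiber $(\C^*)^{k(\tau)}\times\C^{n-k(\tau)}$. By Lemma~\ref{L1.1}, the cohomology sheaves of $\psi_s\Q$ on $T_\tau$ are therefore constant, with stalk $H^\bullet((\C^*)^{k(\tau)-d(\tau)})$ and trivial monodromy. Their sections come from products of the classes $d\log x_i$, so they are $\mu_e$-invariant.

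The torus $(\C^*)^n$ preserves $s$. Its orbits in $\X_0$ are the $T_\si$, and the stabilizers are connected. Hence $\Gr^W\Psi=\bigoplus_\si\IC_\si\otimes H_\si$, with $H_\si$ a sum of pure Hodge structures with $\mu_e$-action. Restricting to $T_\tau$, we get
\[
\textstyle\sum_{\si\ges\tau}(-1)^{c(\si)}G_{\si,\tau}\bigl([\Q(-1)]\bigr)[H_\si]=\bigl(1-[\Q(-1)]\bigr)^{k(\tau)-d(\tau)}
\]
in the equivariant Grothendieck group. By \eqref{1} this gives $[H_\si]=\rt_\si([\Q(-1)])$.
\end{proof}

It follows that
\[
\rt_\si=\textstyle\sum_ja_{\si,j}\,t^{(c(\si)+1-j)/2}(1+t+\dots+t^{j-1})
\]
with $a_{\si,j}\in\N$, where $j\les c(\si)+1$ and $j\equiv c(\si)+1$ mod $2$. By the strictness of $N$, the quotient $\Qc=\Psi/N\Psi$ satisfies
\begin{equation}\label{6.1}
\Gr^W_{n+j-1}\Qc\cong\textstyle\bigoplus_\si\IC_\si\bigl(-(c(\si)+j-1)/2\bigr)^{\oplus a_{\si,j}}.
\end{equation}

Put $\Y=\{\ft=1\}$, $\Y_0=\Y\cap\X_0$, and $\HH^i(\M)=H^i(\X_0,\Y_0;\M)$. At a point of $\Y_0\cap T_\si$, take a one-parameter subgroup of $(\C^*)^n$ which is given by $e\ell$ on $C(\si)$. It preserves $s$, and is transversal to $\Y$ by Euler's relation. So $(\X,s)$ is locally the product of $(\Y,s)$ with a disc, and $\M|_{\Y_0}[-1]$ is perverse for any subquotient $\M$ of $\Psi$.

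Since $\X_0$ and $\Y_0$ are affine, Artin's theorem gives $\HH^i(\M)=0$ for $i>0$. Thus $\HH^0$ is right exact on these modules. We let $T_s$ act through $\ee(-1/e)\in\mu_e$. Then $\HH^i(\IC_\si)=H^ii_0^*\Phi_\si$ by Lemma~\ref{L1.1}.

\begin{prop}\label{P6.2}
There is a surjection of mixed Hodge structures $H^{n-1}(F_f)\to\HH^0(\Psi)$. It commutes with $T_s$, and with $N$ up to the factor $e$.
\end{prop}

\begin{proof}
Let $X^\circ\subset X$ be the complement of the proper transform of $f^{-1}(0)$, and $S=X^\circ\cap\pi^{-1}(0)$. We have $X^\circ=\Y/\mu_e$, and $f=s^e$ on $\Y$. Over $f\ne0$ this is the covering which extracts an $e$-th root of $f$. Hence $\psi|_S$ is the direct image of $\psi_s\Q_\Y=\Psi[-n]|_{\Y_0}$, with $T_s$ acting as above. We get morphisms
\[
H^{n-1}(F_f)\to H^{n-1}(S,\psi)=H^{-1}(\Y_0,\Psi)\to\HH^0(\Psi).
\]
The last one is surjective, because $H^0(\X_0,\Psi)=(\Hc^0\Psi)_0=0$.

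For the first one, consider $\varrho=\sum_v|x^v/f|^2$, where $v$ runs over the vertices of $\Gp(f)$. This is real analytic on $X^\circ$, and $(\varrho,f)$ is proper there. Take $c$ larger than all stratified critical values of $\varrho|_S$, and then $z\ne0$ sufficiently small. By Thom's isotopy lemma, $H^\bullet(S,\psi)$ is the cohomology of
\[
F'=\bigl\{x\ \big|\ f(x)=z,\ \textstyle\sum_v|x^v|^2<c|z|^2\bigr\},
\]
and our morphism is the restriction from $F_f$ to $F'$.

Now $F'$ is the inverse image of a ball by a holomorphic map on the Stein manifold $F_f$. So it is a Runge domain. For a Runge pair of dimension $n-1$, the relative homology vanishes in degrees $\ges n$, see \cite{AN}. Hence $H^n(F_f,F')=0$, and the restriction is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $k=n+j-1$, and let ${\rm gr}$ be the exact functor which takes the graded piece of modified weight $k-1$. With $H=H^{n-1}(F_f)$, the polynomial $\chi({\rm gr}(H/NH))$ is the sum of the top terms of the strings of length $j$ in $\SpW_f$. By Proposition~\ref{P6.2} and right exactness, $H/NH$ surjects onto $\HH^0(\Qc/W_{k-1})$. Consider the exact sequence
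\[
\HH^{-1}(\Qc/W_k)\xrightarrow{\ \partial\ }\HH^0(\Gr^W_k\Qc)\to\HH^0(\Qc/W_{k-1}).
\]

By Lemma~\ref{L1.1}, $\HH^{-1}(\Qc/W_{k+1})$ has modified weights $\ges k$. So the image of ${\rm gr}\,\partial$ is the image of ${\rm gr}\,\HH^{-1}(\Gr^W_{k+1}\Qc)$. By \eqref{6.1}, the latter space is a sum over faces $\rho$ with $c(\rho)\ges j$, that is, with $d_\rho<n-j$. The summand for $\rho$ vanishes if $b_\rho=0$.

Let $\si\in\Sc_j$. We claim that the component of ${\rm gr}\,\partial$ from any such $\rho$ to $\si$ is zero. If $\rho>\si$, then $b_\rho=0$ by assumption. If $\rho\les\si$, then $\rho$ is regular, and again $b_\rho=0$. Otherwise $Y_\rho\cap Y_\si$, with inclusion $i$, is a proper subvariety of both. The component is induced by an element of
\[
{\rm Hom}(\IC_\rho,\IC_\si[1])={\rm Hom}(i^*\IC_\rho,i^!\IC_\si[1]).
\]
This group vanishes, as $i^*\IC_\rho$ lies in perverse degrees $\les-1$, and $i^!\IC_\si$ in degrees $\ges1$.

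Thus the cokernel of ${\rm gr}\,\partial$ surjects onto the sum of the components of ${\rm gr}\,\HH^0(\Gr^W_k\Qc)$ with $\si\in\Sc_j$. By Corollary~\ref{C2.1} and \eqref{6.1}, we get coefficientwise
\[
\chi({\rm gr}(H/NH))\ges\textstyle\sum_{\si\in\Sc_j}a_{\si,j}\,\theta^{(c(\si)+j-1)/2}\,\qt_\si\,u^{d_\si}.
\]
The right side is the sum of the top terms of the strings of length $j$ in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Only faces with $d_\si\les n-j$ contribute strings of length $j$ to \eqref{2}. They are all regular by assumption, and so they all lie in $\Sc_j$. For $j=n$ the assumption is empty, since monomials are non-degenerate. The number of blocks of size $n$ in the non-degenerate case is the stated number of vertices, see \cite{MT} or \cite[Corollary~3]{des}.
\end{proof}

\section{Examples}\label{S7}

\begin{exam}\label{E7.1}
Let $f=(x_3+x_1x_2)^2+x_1^{a_1}+x_2^{a_2}$ with $a_1,a_2\ges5$. There are two triangles $\si_1,\si_2$. They meet along the edge $\tau$ from $(0,0,2)$ to $(2,2,0)$, and $\rt_\tau=1+t$. The locus $\Si$ is one general point $p\in X_\tau$, where $g$ has the single spectral pair $(\frac12,0)$. We have $M=\Z^2$, $m=(2,2)$, and $\Gamma_p$ has vertices $(a_1,0)$, $(0,a_2)$. Put
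\[
A_i=u\textstyle\sum_{0<k<a_i}t^{k/a_i},\qquad R=1+\theta+A_1+A_2.
\]
The right side of \eqref{2} is $t^{1/2}\theta+tuR$, the first term coming from the vertex $(0,0,2)$. Theorem~\ref{T2} gives $V_{\tau,0}=t^{1/2}$ and $V_{\si_i,0}=t^{1/2}A_i$, the other $V_{\si,\ga}$ being zero, and
\[
\Loc_p=t^{1/2}(A_1+\theta)(A_2+\theta)+t^{1/2}R\,\bigl(1-u(1+t^{1/2}+t)\bigr).
\]
The varieties $Y_\tau$, $Y_{\si_i}$ are affine spaces, on which the face polynomials are $w^2$ and $w^2+x_i^{a_i}$, with $w=x_3+x_1x_2$. So $b_\tau=t^{1/2}$, $ub_{\si_i}=t^{1/2}A_i$, and the defect terms add up to $-(1-u)(1-tu)\,t^{1/2}R$.

The total in \eqref{3} is $t^{1/2}A_1A_2$. This agrees with the weighted spectrum of $w^2+x_1^{a_1}+x_2^{a_2}$, as it must.

If $a_1,a_2$ are coprime, then $\frac32$ is not a spectral number. So the term $t^{1/2}\theta$ of the regular vertex $(0,0,2)$ is lost. The Jordan block of size $2$ attached to $\tau$ is lost as well. Hence the hypotheses on the $b_\rho$ in Theorem~\ref{T3}, and on the faces of dimension $n-j$ in Corollary~\ref{C2}, cannot be dropped.
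\end{exam}

\begin{exam}\label{E7.2}
Let $n=3$ and $f=f_6+x_1^7$, where $f_6$ defines, in general coordinates, a sextic whose singularities are six cusps. The Newton polytope does not depend on the position of the cusps, and by Corollary~\ref{C1} neither do the local terms. By Zariski's classical result, the defect of the triangle is $t^{5/6}+t^{7/6}$ if the cusps lie on a conic, and $0$ otherwise. Theorem~\ref{T1} gives $10$ and $12$ Jordan blocks of size $2$ respectively. This dependence of the Jordan form on the position of the cusps was found in \cite{Ar}. It shows that the defect cannot be absorbed in the local terms.
\end{exam}

\end{document}
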